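\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\id}{\textup{id}}
\newcommand{\ii}{\textup{i}}
\numberwithin{equation}{section}

\begin{document}

\title[A covering argument for $2$-cycles of Siegel disks]{A covering argument for cubic polynomials with a $2$-cycle of Siegel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the cubic polynomials with a $2$-cycle of Siegel disks of a given bounded type rotation number. Fu, Hu and Muzician proved that the parameters for which both critical points lie on the boundaries of these disks form one Jordan curve and two arcs. We give a short proof. A local argument shows that the conformal angle between the critical points makes the critically marked locus a finite covering of the circle. Its components are then counted with elementary identities for cubic polynomials. The proof uses neither the combinatorics, nor the local connectivity, nor the area of the Julia sets.
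\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The boundary of a bounded type Siegel disk of a rational map is a quasicircle, and a cycle of such disks has a critical point on its boundary \cite{Zha11}. In a family with two free critical points, one can ask where both of them lie on that boundary. For critically marked cubic polynomials with a fixed Siegel disk, Zakeri \cite{Zak99} showed that this happens along a Jordan curve, and Fu and Su \cite{FS26} have recently shown that the curve is a quasicircle. Fu, Yang and Zhang \cite{FYZ22} obtained a Jordan curve for quadratic rational maps with a $2$-cycle of Siegel disks. Cubic polynomials with such a $2$-cycle were treated by Fu, Hu and Muzician \cite{FHM24}. This paper gives a simpler proof of their theorem.

Fix an irrational number $\theta$ of \emph{bounded type}, that is, with bounded continued fraction coefficients, and put $\lambda=e^{2\pi\ii\theta}$. A cubic polynomial for which $\{0,1\}$ is a $2$-cycle of multiplier $\lambda$ has the form
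\begin{equation}\label{family}
f_\alpha(z)=az^3-bz^2+\alpha z+1,\qquad a=\frac{\lambda}{\alpha}+\alpha+2,\qquad b=a+\alpha+1,
\end{equation}
with $\alpha$ in the parameter space
\[
\Sigma_\theta=\{\alpha\in\C:\alpha\neq0,\ a(\alpha)\neq0\}.
\]
For $j=0,1$, let $\Delta_\alpha^j$ be the Siegel disk of $f_\alpha$ centered at $j$. By a critical point of $f_\alpha$ we always mean a finite one.

\begin{defi}
The set $\Gamma_\theta$ consists of the $\alpha\in\Sigma_\theta$ for which $f_\alpha$ has a critical point on $\partial\Delta_\alpha^0$ and a critical point on $\partial\Delta_\alpha^1$. For $j=0,1$, the set $\Gamma_\theta^j$ consists of the $\alpha\in\Sigma_\theta$ for which both critical points, which may coincide, lie on $\partial\Delta_\alpha^j$.
\end{defi}

A \emph{Jordan arc} is a homeomorphic image of $[0,1]$.

\begin{mainthm}[Fu--Hu--Muzician]
For every irrational $\theta$ of bounded type, the following hold.
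\begin{enumerate}[label=\textup{(\alph*)}]
\item The curves $\partial\Delta_\alpha^0$ and $\partial\Delta_\alpha^1$ vary continuously with $\alpha\in\Sigma_\theta$ in the Hausdorff metric.
\item The set $\Gamma_\theta$ is a Jordan curve, and it separates $0$ from $\infty$.
\item The set $\Gamma_\theta^0$ is a Jordan arc. It lies in the component of $\Sigma_\theta\setminus\Gamma_\theta$ punctured at $0$.
\item The set $\Gamma_\theta^1$ is a Jordan arc. It lies in the component of $\Sigma_\theta\setminus\Gamma_\theta$ punctured at $\infty$.
\end{enumerate}
\end{mainthm}

\begin{rmk}
In \cite{FHM24}, part (d) is printed with $1$ in place of $\infty$. We read this as a misprint. What is proved in \cite[\S4.5]{FHM24} is that $\Gamma_\theta^1$ lies outside $\Gamma_\theta$, and the parameter $\alpha=1$ plays no role there or here.
\end{rmk}

The proof in \cite{FHM24} constructs a complete combinatorial invariant for the maps in these loci. It classifies the landing patterns of the rays of period two, labels the iterated preimages of the Siegel disks, and follows chains of them to a repelling fixed point. It also needs the Julia sets to be locally connected and of zero area.

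We use none of this, because we only compare maps that are close to each other. In Section~\ref{sec:cover} we show that the conformal angle $\Theta$ between the two marked critical points is a covering map onto the unit circle. Hence each component of the marked locus is a Jordan curve on which every angle occurs, and the components can be counted at a convenient angle. On $\Gamma_\theta^0\cup\Gamma_\theta^1$, the value $\Theta=1$ means that the critical points coincide. This happens at four parameters, which gives two arcs. On $\Gamma_\theta$, the map $\Theta$ is homotopic to $\alpha^{-3}$. Thus each component surrounds $0$ and contains six parameters at which one critical point is mapped to the other. There are at most ten such parameters, which leaves room for only one component.

Like \cite{FHM24}, we start from Zhang's theorem (Theorem~\ref{zhang}), and we deduce (a) from it by a normal family argument. Everything else that we quote is textbook material.

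Several of our arguments have precedents. The conformal angle goes back to \cite{Zak99}. Lemma~\ref{conj} ends with the pullback argument of Sullivan and Thurston, and Proposition~\ref{inj} adapts the open and closed argument used for the Mandelbrot set in \cite{DH85}. The work closest to Section~\ref{sec:cover} is that of Buff, Ch\'eritat and Roesch \cite{BCR26} on fixed Siegel disks. They lift homeomorphisms close to the identity and apply a rigidity theorem of Zhang to show that the fibers of the angle are discrete. We need local injectivity, also where critical points collide, and we prove it without that theorem. The use of Hurwitz's theorem in Lemma~\ref{twosides}, and of winding numbers of pairs of points in a moving Siegel disk, can also be found in \cite{BCR26}; see \cite{Che20} for related results. The holomorphic dependence of the linearization is an idea of Sullivan (see \cite{Zak16}), and our derivation of it is the one in \cite{FS26}. The deduction of the covering property from these local facts, and the count in Section~\ref{sec:proof}, appear to be new.

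\section{The parameter space and the Siegel disks of $f_\alpha$}

This section collects the identities we need, proves part (a), and defines the conformal angle. We write $\D$ for the unit disk and $\T$ for its boundary. Convergence of homeomorphisms of $\C$ or $\EC$ is uniform in the spherical metric. For quasiconformal maps we refer to \cite{Ahl06,Leh87}. We often use the following compactness property: if the values of a sequence of $K$-quasiconformal homeomorphisms of $\EC$ at three given points converge to three distinct points, then a subsequence converges to a $K$-quasiconformal homeomorphism.

\subsection{Symmetry and critical points}\label{sec:crit}

The map $f=f_\alpha$ is the only polynomial of degree at most three with
\[
f(0)=1,\qquad f(1)=0,\qquad f'(0)=\alpha,\qquad f'(1)=\lambda/\alpha.
\]
Therefore $z\mapsto1-z$ conjugates $f_\alpha$ to $f_{\iota(\alpha)}$, where $\iota(\alpha)=\lambda/\alpha$. The conjugacy exchanges the two centers, so $\iota$ preserves $\Gamma_\theta$ and exchanges $\Gamma_\theta^0$ with $\Gamma_\theta^1$.

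Let $c$ and $c'$ be the critical points of $f$. From $f'(z)=3a(z-c)(z-c')$ we get
\begin{gather}
3acc'=\alpha,\qquad 3a(1-c)(1-c')=\lambda/\alpha,\label{products}\\
f(c)-f(c')=\tfrac{a}{2}\,(c'-c)^3,\label{values}\\
\{c,c'\}=\Big\{\frac{b\pm\sqrt D}{3a}\Big\},\qquad D=b^2-3a\alpha=(a+1)^2-\lambda.\label{disc}
\end{gather}
The rational function $a(\alpha)$ has degree two and critical values $2\pm2\sqrt\lambda$. Since $|\lambda|=1$ and $\lambda\ne1$, the numbers $0$ and $-1\pm\sqrt\lambda$ are three distinct regular values. So $a$ has two simple zeros, and $D$ has four simple zeros, all four in $\Sigma_\theta$. It follows that
\[
X=\{(\alpha,c)\in\Sigma_\theta\times\C: f_\alpha'(c)=0\},
\]
the Riemann surface of $\sqrt D$ over $\Sigma_\theta$, is connected and noncompact. The projection $\pi:X\to\Sigma_\theta$ is proper of degree two. The marked critical point $c(x)$ and the other critical point $c'(x)$ are holomorphic functions of $x\in X$. The involution $\sigma(\alpha,c)=(\alpha,c')$ has exactly four fixed points. We write $f_x$ and $\Delta_x^j$ for $f_{\pi(x)}$ and $\Delta_{\pi(x)}^j$.

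\subsection{Continuity of the Siegel disks}

\begin{thm}[Zhang \cite{Zha11}]\label{zhang}
Given $d\geq2$ and $\theta$ of bounded type, there is $K=K(d,\theta)$ with the following property. Every fixed Siegel disk of rotation number $\theta$ of a rational map of degree $d$ is bounded by a $K$-quasicircle that contains a critical point of the map.
\end{thm}

We apply this to the second iterate $f_\alpha^2$. A \emph{linearization} of $\Delta_\alpha^j$ is a homeomorphism $\psi:\overline\D\to\overline{\Delta_\alpha^j}$ that is conformal in $\D$ and sends $0$ to $j$. It is unique up to a rotation of $\overline\D$, it satisfies
\[
f_\alpha^2(\psi(\zeta))=\psi(\lambda\zeta),
\]
and it extends to a quasiconformal homeomorphism of $\EC$ with dilatation bounded in terms of $\theta$.

In particular $f_\alpha$ maps $\overline{\Delta_\alpha^j}$ homeomorphically onto $\overline{\Delta_\alpha^{1-j}}$, and $f_\alpha\circ\psi$ is a linearization of $\Delta_\alpha^{1-j}$. The two closed disks are disjoint. Otherwise the $f_\alpha^2$-orbit of a common point would be dense in both boundaries, and both disks would be the inside of one Jordan curve. Finally, if $w$ is critical for $f_\alpha^2$, then $w$ or $f_\alpha(w)$ is critical for $f_\alpha$. So $f_\alpha$ has a critical point on $\partial\Delta_\alpha^0\cup\partial\Delta_\alpha^1$.

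\begin{lem}\label{compact}
Let $\alpha_n\to\alpha$ in $\Sigma_\theta$, and let $\psi_n$ be a linearization of $\Delta_{\alpha_n}^j$. Along a subsequence, the $\psi_n$ have uniformly quasiconformal extensions $\Psi_n$ to $\EC$ that converge to a quasiconformal extension of a linearization of $\Delta_\alpha^j$.
\end{lem}

\begin{proof}
Put $F_n=f_{\alpha_n}^2$ and $F=f_\alpha^2$. Rotations form a compact group, so we may assume that $w_n=\psi_n(\lambda)$ is a critical point of $F_n$. The filled Julia sets are uniformly bounded, so we may also assume that $w_n\to w$ and $\psi_n(1)\to v$ in $\C$. Then $F'(w)=0$ and $F(v)=w$, whence $w\neq j$ and $v\neq j$. If $v=w$, then $w$ is a superattracting fixed point of $F$, and $w_n$ lies in an attracting basin of $F_n$ for large $n$, which is false. Thus $\psi_n(0)$, $\psi_n(1)$ and $\psi_n(\lambda)$ have distinct limits, and a subsequence of the extensions $\Psi_n$ converges to a quasiconformal homeomorphism $\Psi$.

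On $\D$ the map $\Psi$ is bounded and conformal, with $\Psi(0)=j$ and $F(\Psi(\zeta))=\Psi(\lambda\zeta)$. Hence $\Psi(\zeta)=\psi(r\zeta)$ on $\overline\D$ for some linearization $\psi$ of $\Delta_\alpha^j$ and some $0<r\leq1$. The critical point $w=\Psi(\lambda)$ is not in $\Delta_\alpha^j$, so $r=1$.
\end{proof}

\begin{proof}[Proof of Part \textup{(a)} of the Main Theorem]
By Lemma~\ref{compact}, every sequence $\alpha_n\to\alpha$ has a subsequence along which $\partial\Delta_{\alpha_n}^j=\Psi_n(\T)$ converges to $\partial\Delta_\alpha^j$.
\end{proof}

\subsection{The conformal angle}

Let $Y^j=\{x\in X:c(x)\in\partial\Delta_x^j\}$. The sets $Y^0$ and $Y^1$ are disjoint, and they are closed by (a). Their union $Y$ satisfies $Y\cup\sigma(Y)=X$. Put
\[
Z=Y\cap\sigma(Y)=\pi^{-1}(\Gamma_\theta\cup\Gamma_\theta^0\cup\Gamma_\theta^1).
\]
This is the disjoint union of the four closed sets $Z^{jk}=Y^j\cap\sigma(Y^k)$. We have $Z^{jj}=\pi^{-1}(\Gamma_\theta^j)$, and $\pi$ maps $Z^{01}$ bijectively onto $\Gamma_\theta$.

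For $x\in Y^j$, let $\psi_x^j$ be the linearization of $\Delta_x^j$ with $\psi_x^j(1)=c(x)$, and let $\psi_x^{1-j}=f_x\circ\psi_x^j$. By Lemma~\ref{compact} and the uniqueness of the normalization, $\psi_x^0$ and $\psi_x^1$ depend continuously on $x\in Y$ in the uniform norm.

\begin{defi}
The \emph{conformal angle} $\Theta:Z\to\T$ is given by
\[
c'(x)=\psi_x^k(\Theta(x))\qquad\text{for }x\in Z^{jk}.
\]
\end{defi}

\begin{lem}\label{Zcompact}
The set $Z$ is compact and $\Theta$ is continuous.
\end{lem}

\begin{proof}
If $x_n\to x$ in $Z^{jk}$, every limit point $\zeta$ of $\Theta(x_n)$ satisfies $\psi_x^k(\zeta)=c'(x)$. This gives continuity.

For $x\in Z$, the filled Julia set of $f_x$ contains $c$ and $c'$, so it is connected. Its capacity is $|a|^{-1/2}$, so its diameter is at most $4|a|^{-1/2}$. By \eqref{disc} this gives $|(a+1)^2-\lambda|\leq36|a|$. As $\lambda\neq1$, the function $a$ is bounded away from $0$ and $\infty$ on $Z$. Since $a\circ\pi:X\to\C\setminus\{0\}$ is proper and $Z$ is closed, $Z$ is compact.
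\end{proof}

\section{The conformal angle as a covering map}\label{sec:cover}

Here we prove that $\Theta:Z\to\T$ is a covering. The first two subsections show that it is locally injective, and the third shows that it is open.

\subsection{Quasiconformal extensions close to the identity}

Let $P_x=\overline{\Delta_x^0}\cup\overline{\Delta_x^1}$. For $x$ and $y$ in the same $Y^j$, define $h_{x,y}:P_x\to P_y$ by
\[
h_{x,y}=\psi_y^i\circ(\psi_x^i)^{-1}\quad\text{on }\overline{\Delta_x^i},\qquad i=0,1.
\]
This homeomorphism conjugates $f_x$ to $f_y$, is conformal in the interior, fixes $0$ and $1$, and sends $c(x)$ to $c(y)$. If $x$ and $y$ lie in the same $Z^{jk}$ and $\Theta(x)=\Theta(y)$, it also sends $c'(x)$ to $c'(y)$.

\begin{lem}\label{extend}
Let $x_n\to x$ in $Y^j$. Along a subsequence, the maps $h_{x,x_n}$ extend to uniformly quasiconformal homeomorphisms $H_n$ of $\C$ that are conformal near $\infty$ and converge to the identity.
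\end{lem}

\begin{proof}
By Lemma~\ref{compact} we may assume that the $\psi_{x_n}^i$ have uniformly quasiconformal extensions $\Psi_n^i$ converging to a quasiconformal extension $\Psi^i$ of $\psi_x^i$. The map $T_n^i=\Psi_n^i\circ(\Psi^i)^{-1}$ equals $h_{x,x_n}$ on $\overline{\Delta_x^i}$ and tends to the identity. It remains to glue $T_n^0$ to $T_n^1$.

Choose smooth Jordan domains $U^i\supset\overline{\Delta_x^i}$ with disjoint closures in $\C$. Let $G_n$ be the quasiconformal homeomorphism of $\C$ fixing $0$ and $1$ whose Beltrami coefficient is that of $T_n^i$ on $U^i$, for $i=0,1$, and zero elsewhere. We may assume that $G_n$ converges to a quasiconformal map $G$. The map $u_n^i=T_n^i\circ G_n^{-1}$ is conformal on $G_n(U^i)$ and converges to $G^{-1}$. Hence $G$ is conformal off $\partial U^0\cup\partial U^1$, and so $G=\id$. Thus $u_n^i\to\id$, with derivatives, on compact subsets of $U^i$.

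Take a smooth function $\chi^i$ with compact support in $U^i$ and equal to $1$ near $\overline{\Delta_x^i}$. Then
\[
u_n=\id+\chi^0\cdot(u_n^0-\id)+\chi^1\cdot(u_n^1-\id)
\]
tends to the identity in the $C^1$ norm. For large $n$ it is a $2$-quasiconformal diffeomorphism of $\C$, and $H_n=u_n\circ G_n$ has the required properties.
\end{proof}

\subsection{Local rigidity}

\begin{lem}\label{conj}
Let $x_n$ and $y_n$ converge to the same point $x$ in $Z^{jk}$, with $x_n\neq y_n$ and $\Theta(x_n)=\Theta(y_n)$. Then for some $n$ the map $h_{x_n,y_n}$ extends to a quasiconformal homeomorphism of $\C$ conjugating $f_{x_n}$ to $f_{y_n}$.
\end{lem}

\begin{proof}
We pass to subsequences without comment, and write $f_n=f_{x_n}$ and $g_n=f_{y_n}$. Let $H_n$ and $\widehat H_n$ be given by Lemma~\ref{extend} for $(x_n)$ and $(y_n)$. The maps $\phi_n=\widehat H_n\circ H_n^{-1}$ extend $h_{x_n,y_n}$, are uniformly quasiconformal, are conformal near $\infty$, and tend to the identity. They send the critical points and critical values of $f_n$ to those of $g_n$, respecting the marking.

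In particular, if one of $x_n$, $y_n$ is fixed by $\sigma$, so is the other. For large $n$ both would then equal $x$, which is excluded. So by \eqref{values} each of $f_n$, $g_n$ has two distinct critical values.

\medskip
{\bf Step 1.} \emph{There is a homeomorphism $\tilde\phi_n$ of $\C$ with $g_n\circ\tilde\phi_n=\phi_n\circ f_n$.}

By the measurable Riemann mapping theorem, $\phi_n\circ f_n=p\circ\xi$, where $\xi$ is a quasiconformal homeomorphism of $\C$ and $p$ is a cubic polynomial. The critical values of $p$ are those of $g_n$. Two distinct critical values determine a cubic polynomial up to affine precomposition, because a cubic with critical points $\pm1$ has the form $A(z^3-3z)+B$. So $p=g_n\circ M$ with $M$ affine, and we take $\tilde\phi_n=M\circ\xi$. This map has the same maximal dilatation as $\phi_n$. It sends $c(x_n)$ to $c(y_n)$ and $c'(x_n)$ to $c'(y_n)$.

\medskip
{\bf Step 2.} \emph{The maps $\tilde\phi_n$ tend to the identity.}

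Since $\tilde\phi_n(0)\in g_n^{-1}(1)$ and $\tilde\phi_n(1)\in g_n^{-1}(0)$, we may assume that $\tilde\phi_n$ converges to a homeomorphism $L$ of $\C$. It satisfies $f_x\circ L=f_x$, so it is holomorphic and hence affine. It fixes $c(x)$ and $c'(x)$. If $j\neq k$, these points are distinct and $L=\id$.

Let $j=k$. Both $\Delta_{y_n}^j$ and $\tilde\phi_n(\Delta_{x_n}^j)$ are components of $g_n^{-1}(\Delta_{y_n}^{1-j})$. The closure of each contains the two critical points and is mapped homeomorphically onto $\overline{\Delta_{y_n}^{1-j}}$. Suppose that the components are different. A crosscut of $\Delta_{y_n}^{1-j}$ joining the critical values then lifts to two arcs that form a Jordan curve. The polynomial $g_n$ maps the inside of this curve onto a bounded open set whose boundary lies in an arc, which is impossible. So the components are equal, and $\tilde\phi_n(j)=j$. Thus $L$ fixes $j$ as well as $c(x)$, and again $L=\id$.

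\medskip
{\bf Step 3.} \emph{For large $n$, the map $\tilde\phi_n$ is isotopic to $\phi_n$ in $\C$ relative to $P_{x_n}$.}

Let $i\in\{0,1\}$. The points $\tilde\phi_n(i)$ and $i$ have the same image under $g_n$, and $g_n$ is injective on a fixed neighborhood of $i$. By Step 2, $\tilde\phi_n(i)=i$ for large $n$. Then $\tilde\phi_n$ maps $\Delta_{x_n}^i$ onto $\Delta_{y_n}^i$, where $g_n$ is injective. Hence $\tilde\phi_n=\phi_n$ on $P_{x_n}$.

The homeomorphism $e_n=\widehat H_n^{-1}\circ\tilde\phi_n\circ H_n$ therefore fixes $P_x$ pointwise, and it tends to the identity. In the bordered surface $S=\C\setminus(\Delta_x^0\cup\Delta_x^1)$, fix a simple arc $\gamma$ joining the two boundary curves. For large $n$ the arc $e_n(\gamma)$ is uniformly close to $\gamma$, hence homotopic to it in $S$ with fixed endpoints. Cutting $S$ along $\gamma$ leaves a once-punctured disk. By the Alexander method \cite[\S\S2.2--2.3]{FM12}, $e_n$ is isotopic to the identity relative to $P_x$. This proves the claim.

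\medskip
{\bf Step 4.} \emph{Pullback.}

Fix a large $n$ and write $f=f_n$, $g=g_n$, $P=P_{x_n}$, $\Phi_0=\phi_n$ and $\Phi_1=\tilde\phi_n$. The set $P$ contains the critical values of $f$, and $f(P)=P$. So the isotopy of Step 3 can be lifted repeatedly. This gives homeomorphisms $\Phi_m$ with
\[
g\circ\Phi_{m+1}=\Phi_m\circ f,
\]
where $\Phi_{m+1}$ is isotopic to $\Phi_m$ relative to $f^{-m}(P)$. They all fix $0$ and $1$ and have the same maximal dilatation, so they form a precompact family.

Both critical orbits of $f$ lie in $\partial P$. So $f$ has no bounded attracting or parabolic basin and no other Siegel disk. By Sullivan's theorem and the classification of periodic components, every bounded Fatou component is eventually mapped into $P$ (see \cite[\S\S8--11, 16]{Mil06}). Hence $\bigcup_m f^{-m}(P)$ is dense in the filled Julia set, and any two limit maps $u$, $v$ of $(\Phi_m)$ agree on the filled Julia set.

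Since $\Phi_0$ is conformal near $\infty$, both $u$ and $v$ are conformal on the basin of $\infty$. The quotient $u/v$ is holomorphic on this basin, including at $\infty$, and tends to $1$ at its boundary. So $u=v$. Thus $(\Phi_m)$ converges, and its limit is the required conjugacy.
\end{proof}

\begin{prop}\label{inj}
The map $\Theta$ is locally injective.
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{Let $x\neq y$ lie in $Z^{jk}$, and suppose that $h_{x,y}$ extends to a quasiconformal conjugacy $h$ on $\C$. Then the fiber of $\Theta$ through $x$ is a neighborhood of $x$ in $X$.}

The Beltrami coefficient $\mu$ of $h$ is $f_x$-invariant and vanishes on the Siegel disks. For $t\in\C$ with $|t|\,\|\mu\|_\infty<1$, let $h_t$ be the quasiconformal homeomorphism of $\C$ with coefficient $t\mu$ that fixes $0$ and $1$. Then $h_t\circ f_x\circ h_t^{-1}$ is a cubic polynomial for which $\{0,1\}$ is a $2$-cycle of multiplier $\lambda$. Marking its critical point $h_t(c(x))$ gives a point $x(t)\in X$.

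For each $z$, the point $h_t(z)$ is holomorphic in $t$. Since $f_{x(t)}(h_t(z))=h_t(f_x(z))$, interpolation at four points shows that $x(t)$ is holomorphic in $t$. It is not constant, as $x(0)=x$ and $x(1)=y$. So its image is open. Finally, $h_t$ is a conjugacy that is conformal on the Siegel disks. Hence $x(t)\in Z^{jk}$, $\psi_{x(t)}^k=h_t\circ\psi_x^k$ and $\Theta(x(t))=\Theta(x)$.

\medskip
{\bf Step 2.} Suppose that $\Theta$ is not locally injective. By Lemma~\ref{conj} and Step 1, some fiber of $\Theta$ has nonempty interior $W$ in $X$. The fiber is compact, while $X$ is connected and noncompact. So $W$ has a boundary point $x$, which lies in the same fiber. Apply Lemma~\ref{conj} with $x_n=x$ and with $y_n\in W$ tending to $x$. Step 1 then gives $x\in W$, a contradiction.
\end{proof}

\subsection{The covering property}

The set $X\setminus Z$ is the disjoint union of the open sets $X\setminus Y$ and $X\setminus\sigma(Y)$.

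\begin{lem}\label{twosides}
Every neighborhood of a point of $Z$ meets both $X\setminus Y$ and $X\setminus\sigma(Y)$.
\end{lem}

\begin{proof}
Since $\sigma(Z)=Z$, it is enough to treat $X\setminus Y$. Suppose that $Y$ contains an open disk $B$ around a point $x_0\in Z^{jk}$. Then $B\subset Y^j$ by connectedness. For every $m\geq0$, the function $\psi_x^j(\lambda^m)=f_x^{2m}(c(x))$ is holomorphic in $x\in B$. By density and joint continuity, $\psi_x^j(\zeta)$ is holomorphic in $x$ for every $\zeta\in\T$. By Cauchy's formula this also holds for $\zeta\in\D$. The same is then true of $\psi_x^k(\zeta)$.

For $\zeta\in\D$, the function $x\mapsto\psi_x^k(\zeta)-c'(x)$ has no zero in $B$, because the Siegel disks contain no critical point. Let $\zeta\to\Theta(x_0)$. The convergence is locally uniform and the limit vanishes at $x_0$, so it vanishes identically by Hurwitz's theorem. Thus $B\subset Z$ and $\Theta$ is constant on $B$. This contradicts Proposition~\ref{inj}.
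\end{proof}

We use two facts of plane topology. First, a compact subset of $\EC$ that is homeomorphic to a subset of $\R$ has connected complement. This follows from Borsuk's separation criterion \cite[Chapter XVII]{Dug66}, since every continuous map from such a set to $\T$ is null-homotopic. The second is Janiszewski's theorem \cite[\S1.1]{Pom92}: if $E,F\subset\EC$ are compact and $E\cap F$ is connected or empty, then two points separated by neither $E$ nor $F$ are not separated by $E\cup F$.

\begin{prop}\label{cover}
The set $Z$ is a finite union of disjoint Jordan curves, and $\Theta$ restricts to a covering map from each of them onto $\T$.
\end{prop}

\begin{proof}
Since $Z$ is compact, it suffices to show that $\Theta$ is a local homeomorphism. Let $x_0\in Z$. Take a small coordinate disk $B$ around $x_0$, which we regard as a round disk in $\C$, and put $N=Z\cap\overline B$. By Proposition~\ref{inj} we can write $\Theta=e^{\ii t}$ on $N$, where $t:N\to\R$ is an embedding. We must show that $t(N)$ is a neighborhood of $t(x_0)$.

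Suppose not. Choose $s\notin t(N)$ close to $t(x_0)$, and let $t_1=t(x_1)$ be a point of $t(N)$ nearest to $s$. If $s$ is close enough to $t(x_0)$, then $x_1\in B$. For small $\varepsilon>0$, put
\[
E=\{x\in N:|t(x)-t_1|\leq\varepsilon\},\qquad
F=\partial B\cup\{x\in N:|t(x)-t_1|\geq\varepsilon\}.
\]
Then $E\subset B$, and $t$ omits at least one of the values $t_1\pm\varepsilon$. So $E\cap F$ has at most one point.

By Lemma~\ref{twosides}, a small disk around $x_1$ that misses $F$ contains points $p\notin Y$ and $q\notin\sigma(Y)$. They are not separated by $F$. Nor are they separated by $E$, which embeds in $\R$. By Janiszewski's theorem they are joined by a path that avoids $E\cup F=\partial B\cup N$. This path lies in $B\setminus Z$ and joins $X\setminus Y$ to $X\setminus\sigma(Y)$, which is impossible.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Parts (b), (c) and (d) now come down to counting and locating the curves of Proposition~\ref{cover}. We treat $\Gamma_\theta$ first and the two arcs afterwards.

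\subsection{The Jordan curve $\Gamma_\theta$}

We identify $\Gamma_\theta$ with $Z^{01}$ by the homeomorphism $\pi$. Then $c\in\partial\Delta_\alpha^0$, $c'\in\partial\Delta_\alpha^1$, the angle $\Theta$ and the linearizations $\psi^0$, $\psi^1=f\circ\psi^0$ depend continuously on $\alpha\in\Gamma_\theta$, where $f=f_\alpha$. We have
\begin{equation}\label{four}
c=\psi^0(1),\qquad c'=\psi^1(\Theta),\qquad f(c)=\psi^1(1),\qquad f(c')=\psi^0(\lambda\Theta).
\end{equation}
For continuous maps $u,v:\Gamma_\theta\to\C\setminus\{0\}$, we write $u\simeq v$ if they are homotopic. This relation respects products and quotients, and all constants are homotopic to $1$.

\begin{lem}\label{degree}
On $\Gamma_\theta$ we have $\Theta\simeq\alpha^{-3}$.
\end{lem}

\begin{proof}
Each point in \eqref{four} can be moved to the center of its disk along the image of a radius, continuously in $\alpha$. The two closed disks are disjoint, so
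\[
c'-c\simeq1,\qquad f(c)-f(c')\simeq1,\qquad c'\simeq1,\qquad 1-c\simeq1.
\]
Now \eqref{values} gives $a\simeq1$, and then \eqref{products} gives
\[
c\simeq\alpha,\qquad c'-1\simeq\alpha^{-1}.
\]
Let $\rho=(\psi^0)'(0)$, so that $(\psi^1)'(0)=\alpha\rho$. The quotients $\psi^0(s)/s$ and $(\psi^1(s\Theta)-1)/s$ extend continuously to $(\alpha,s)\in\Gamma_\theta\times[0,1]$ and never vanish. Comparing $s=1$ with $s=0$ gives
\[
c\simeq\rho,\qquad c'-1\simeq\alpha\rho\,\Theta.
\]
Hence $\rho\simeq\alpha$ and $\alpha^{-1}\simeq\alpha^2\,\Theta$.
\end{proof}

\begin{lem}\label{ten}
There are at most ten parameters $\alpha\in\Sigma_\theta$ for which $f_\alpha$ maps one critical point to the other.
\end{lem}

\begin{proof}
These parameters are zeros of
\[
R(\alpha)=(f_\alpha(c)-c')\,(f_\alpha(c')-c).
\]
This expression is symmetric in the two critical points, so it is a rational function of $\alpha$ with no pole in $\Sigma_\theta$.

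As $\alpha\to0$ or $\alpha\to\infty$, the ratios $b/a$ and $\alpha/a$ stay bounded, and hence so do $c$ and $c'$. The coefficients of $f_\alpha$ have at most simple poles there. So $R$ has a pole of order at most two at each of $0$ and $\infty$.

At each of the two simple zeros of $a$ we have $b=\alpha+1\neq0$, because $a(-1)=1-\lambda\neq0$. So one critical point, say $c'$, is holomorphic there, and $c$ has a simple pole. Then $f_\alpha(c')-c$ has a simple pole, and $f_\alpha(c)-c'$ has a double pole by \eqref{values}. Thus $R$ has a pole of order exactly three.

Therefore $R$ is nonconstant, of degree at most $2+2+3+3=10$.
\end{proof}

\begin{proof}[Proof of Part \textup{(b)} of the Main Theorem]
The map $f_{\sqrt\lambda}$ commutes with $z\mapsto1-z$, so it has a critical point on each of the two boundaries. Hence $\Gamma_\theta\neq\emptyset$.

Let $C$ be a component of $\Gamma_\theta$. By Proposition~\ref{cover}, $C$ is a Jordan curve and $\Theta:C\to\T$ is a covering, so its degree is not zero. By Lemma~\ref{degree} this degree is $-3w$, where $w\in\{0,\pm1\}$ is the winding number of $C$ around $0$. So $C$ separates $0$ from $\infty$, and the covering has three sheets.

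By \eqref{four}, $\Theta=1$ gives $f(c)=c'$, and $\Theta=\lambda^{-1}$ gives $f(c')=c$. Thus $C$ contains six of the parameters counted in Lemma~\ref{ten}. Two components would contain twelve, so $\Gamma_\theta=C$.
\end{proof}

\subsection{The Jordan arcs $\Gamma_\theta^0$ and $\Gamma_\theta^1$}

\begin{proof}[Proof of Parts \textup{(c)} and \textup{(d)} of the Main Theorem]
There are two steps.

\medskip
{\bf Step 1.} \emph{Each of $\Gamma_\theta^0$ and $\Gamma_\theta^1$ is a Jordan arc.}

Let $C$ be a component of $Z^{00}\cup Z^{11}$. By Proposition~\ref{cover}, it is a Jordan curve and contains a point with $\Theta=1$. At this point $c=c'$, so it is fixed by $\sigma$. Hence $\sigma(C)=C$. An involution of a circle that has a fixed point and is not the identity has exactly two fixed points, and it exchanges the two arcs between them. So $C$ contains exactly two fixed points of $\sigma$, and $\pi(C)$ is a Jordan arc.

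Since $Y\cup\sigma(Y)=X$, all four fixed points of $\sigma$ lie in $Z^{00}\cup Z^{11}$. So this set has exactly two components, and $\Gamma_\theta^0\cup\Gamma_\theta^1$ is the union of two disjoint Jordan arcs. The sets $\Gamma_\theta^0$ and $\Gamma_\theta^1$ are compact, disjoint and exchanged by $\iota$. Therefore each is one of these arcs.

\medskip
{\bf Step 2.} \emph{Location of the arcs.}

Let $W_0$ and $W_\infty$ be the two components of $\Sigma_\theta\setminus\Gamma_\theta$, punctured at $0$ and at $\infty$ respectively. They are exchanged by $\iota$. The closed sets $\pi(Y^0)$ and $\pi(Y^1)$ cover $\Sigma_\theta$ and intersect in $\Gamma_\theta$. So the connected set $W_0$ is either contained in $\pi(Y^1)$ or disjoint from it.

As $\alpha\to0$, the coefficients of $\alpha f_\alpha(z)$ tend to those of $\lambda z^2(z-1)$. So for small $\alpha$ we have $|f_\alpha(z)|\geq2|z|+2$ whenever $|z|\geq1/4$ and $|z-1|\geq1/4$, and all such points escape to $\infty$. The connected set $\overline{\Delta_\alpha^1}$ therefore lies in the disk $|z-1|<1/4$. For small $\alpha$ this disk contains no critical point, since the critical points tend to $0$ and $2/3$. Hence $W_0$ is disjoint from $\pi(Y^1)$.

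It follows that $\Gamma_\theta^1\subset\pi(Y^1)\setminus\Gamma_\theta\subset W_\infty$. Applying $\iota$ gives $\Gamma_\theta^0\subset W_0$.
\end{proof}

\end{document}
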